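\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\cO}{\mathcal O}
\begin{document}

\title{Ramanujan-type series without $q$-analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B65, 11G15, 11S80, 33C20, 33D15}
\keywords{$1/\pi$; Ramanujan; $q$-analogue; cyclotomic polynomial; $p$-adic analytic continuation; singular modulus.}

\begin{abstract}
The $q$-microscope of Guo and Zudilin takes as its input a $q$-analogue of a Ramanujan-type series for $1/\pi$, that is, a basic hypergeometric deformation whose sum is an infinite product. We show that only finitely many of the infinitely many hypergeometric Ramanujan-type series have such an analogue: the argument of the series must be a cyclotomic number. For example, the series of the Borweins with argument
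$$
-\frac{1728}{5280^3\,(236674+30303\sqrt{61})^3}
$$
has none. The proof carries the expansion at $q=1$ to other roots of unity by $p$-adic analytic continuation.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Ramanujan's formula \cite{Ra14}
\begin{equation}
\sum_{k=0}^\infty(8k+1)\frac{(\frac14)_k(\frac12)_k(\frac34)_k}{k!^3\,9^k}=\frac{2\sqrt3}{\pi}
\label{ram}
\end{equation}
is the limit as $q\to1$ of the identity
\begin{equation}
\sum_{k=0}^\infty\frac{1-q^{8k+1}}{1-q}\,
\frac{(q;q^2)_k^2(q;q^2)_{2k}}{(q^2;q^2)_{2k}(q^6;q^6)_k^2}\,q^{2k^2}
=\frac{(q^3;q^2)_\infty(q^3;q^6)_\infty}{(q^2;q^2)_\infty(q^6;q^6)_\infty}
\label{qram}
\end{equation}
of Guo and Zudilin \cite{GZ18}. Here $(x)_k=\prod_{i=0}^{k-1}(x+i)$ and $(x;q)_k=\prod_{i=0}^{k-1}(1-xq^i)$. In \cite{GZ19} they examine \eqref{qram} at the other roots of unity and deduce supercongruences for the truncations of \eqref{ram}. How far this `$q$-microscope' reaches depends on the supply of identities like \eqref{qram}.

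On the classical side the supply is infinite. For $s\in\{\frac16,\frac14,\frac13,\frac12\}$ put
$$
A_k=\frac{(\frac12)_k(s)_k(1-s)_k}{k!^3}.
$$
The function $\sum_kA_kz^k$ is parametrized by a Hauptmodul $z=X_s(\tau)$ of the Fricke group of level $1$, $2$, $3$ or $4$, respectively. By a \emph{Ramanujan-type series} we mean one of the evaluations
\begin{equation}
\sum_{k=0}^\infty(a+bk)A_kz^k=\frac1\pi,
\qquad a,b\in\Qb,\quad b\ne0,\quad 0<|z|<1,
\label{gen}
\end{equation}
in which $z=X_s(\tau)$ for an imaginary quadratic $\tau$; see \cite{BB87,CC88}.

The first $q$-analogues of such series were found by Guo and Liu \cite{GL18}, for $z=\frac14$ and $z=-\frac18$. Later examples include $z=-\frac14$, $\frac19$, $-\frac1{48}$, $\frac1{64}$ and $-\frac{27}{512}$; see \cite{GZ18,Gu18} and the survey in \cite{Ca25}. Au \cite{Au24} constructs $q$-analogues systematically from Wilf--Zeilberger seeds. He observes that his method misses some series, and suggests that their analogues may involve modular objects more complicated than products. All of this work is constructive. We know of no earlier result showing that a Ramanujan-type series has no $q$-analogue.

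Does every Ramanujan-type series have one?

To make the question precise, consider summands
\begin{equation}
t_k(q)=P(q,q^k)\,T_k(q),\qquad
T_k(q)=y^kq^{\gamma\binom k2+\delta k}\prod_j(c_jq^{u_j};q^{m_j})_k^{e_j}.
\label{term}
\end{equation}
The product is finite, $P\in\Qb(q)[x]$, the numbers $y,c_j$ are algebraic and non-zero, and $\gamma,\delta,u_j,m_j,e_j$ are integers with $m_j\ge1$, and with $u_j\ge1$ whenever $c_j=1$. No bound is imposed on the number of factors, on their bases or on the degree of $P$. Symbols like $(q;q^2)_{2k}$ and factors like $1/(1+q^{2k+1})$ fit into \eqref{term}, and fractional powers of $q$ are removed by rescaling.

We call \eqref{term} a \emph{$q$-deformation} of $\sum_k(a+bk)A_kz^k$ if
\begin{enumerate}
\item[(i)] $T_k(q)\to A_kz^k$ and $P(q,q^k)\to a+bk$ as $q\to1$, for every $k\ge0$;
\item[(ii)] for some $q_0<1$, the quantity $\sup_{q_0<q<1}|t_k(q)|$ decays faster than any power of $k$.
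\end{enumerate}
The second condition allows one to pass to the limit term by term. A \emph{$q$-analogue} is a $q$-deformation whose sum, as in \eqref{qram}, is a constant multiple of an element of $\Qb(q)$ times finitely many factors $(cq^u;q^m)_\infty^{\pm1}$ with $c\in\Qb\setminus(1,\infty)$.

Our main result answers the question in the negative.

\begin{theorem}
\label{th:finite}
Only finitely many Ramanujan-type series \eqref{gen} have a $q$-analogue.
\end{theorem}

The obstruction is explicit, and it uses very little of the product side. Call a number \emph{cyclotomic} if it lies in the multiplicative group generated by the numbers $1-\xi$, where $\xi\ne1$ runs over the roots of unity. This group contains all roots of unity and all non-zero rationals.

\begin{theorem}
\label{th:cyc}
Let $a,b,z$ be algebraic numbers with $b\ne0$ and $0<|z|<1$, and let $t_k(q)$ be a $q$-deformation of $\sum_k(a+bk)A_kz^k$. Then there is an asymptotic expansion
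\begin{equation}
\sum_{k=0}^\infty t_k(e^h)\sim\sigma_0+\sigma_1h+\sigma_2h^2+\dotsb
\quad\text{as}\;h\to0^-,
\label{asym}
\end{equation}
with $\sigma_0\ne0$. If all the quotients $\sigma_j/\sigma_0$ are algebraic, then $z$ is a cyclotomic number. This is the case, in particular, for every $q$-analogue.
\end{theorem}

Thus, when $z$ is not cyclotomic, it does not help to replace the product by any other function whose expansion at $q=1$ has coefficients in $\Qb/\pi$. The test applies to some well-known formulae.

\begin{theorem}
\label{th:bor}
The series of J.~M.~Borwein and P.~B.~Borwein \cite{BB88} with $s=\frac16$ and
$$
z=-\frac{1728}{5280^3\,(236674+30303\sqrt{61})^3}
$$
has no $q$-analogue. Neither has any series \eqref{gen} with $s=\frac16$ for which $\tau$ has class number three, such as those in \cite{BB93}.
\end{theorem}

The test has a limitation. Sixteen of Ramanujan's own seventeen series have rational $z$, and the remaining one has $z=\frac1{64}\bigl(\frac{\sqrt5-1}2\bigr)^8$. All these numbers are cyclotomic, so our results leave open whether, for instance, the series with $26390k+1103$ has a $q$-analogue.

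The difficulty in Theorem~\ref{th:cyc} is that the parameters $y,c_j$ need not be roots of unity. Every algebraic $z$ with $0<|z|<1$ occurs for some deformation, and true $q$-analogues may contain free parameters, as the `creative' ones in \cite{GZ19} do. We use the idea of \cite{GZ19} of cutting the sum into blocks at a root of unity. At a root of order $p^n$ this reveals the same classical series with a new argument $z_n$. Radial limits need not exist there, so we reach these roots from $q=1$ inside a $p$-adic disc instead. The result is one relation at each $z_n$, and these relations can hold simultaneously only if $z$ is cyclotomic.

Section~\ref{s2} turns the hypothesis of Theorem~\ref{th:cyc} into a statement about telescoping. Section~\ref{s3} studies block sums at $q=1$, and Section~\ref{s4} continues them to other roots of unity. The theorems are proved in Section~\ref{s5}, and Section~\ref{s6} lists open problems.

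The operators in Section~\ref{s3} are a form of Dwork's Frobenius structure \cite{Dw69,Ke19}. The bilinear form there is the duality of Beukers and Jouhet \cite{BJ15}, which we treat by residues in the manner of \cite{FKY16}. The $p$-adic comparison of expansions at different roots of unity goes back to Habiro \cite{Ha04}; for $q$-hypergeometric versions see \cite{GW25,Sm24}. We prove everything we need from these theories directly.

\section{Asymptotics at $q=1$}
\label{s2}

Let $t_k(q)$ be as in Theorem~\ref{th:cyc}, and put $D(k)=(k+\frac12)(k+s)(k+1-s)$. Applying condition (i) to $T_{k+1}/T_k$ gives
\begin{equation}
\sum_{c_j=1}e_j=0,\qquad
\prod_{c_j=1}\Bigl(k+\frac{u_j}{m_j}\Bigr)^{e_j}=\frac{D(k)}{(k+1)^3}
\label{bal}
\end{equation}
and
\begin{equation}
z=y\prod_{c_j=1}m_j^{e_j}\prod_{c_j\ne1}(1-c_j)^{e_j}.
\label{z}
\end{equation}
The Taylor coefficients of $\log\bigl(T_k(e^h)/A_kz^k\bigr)$ and of $P(e^h,e^{hk})$ are polynomials in $k$ over $\Qb$. Therefore
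\begin{equation}
t_k(e^h)=A_kz^k\sum_{j=0}^\infty g_j(k)h^j,
\qquad g_j\in\Qb[k],\quad g_0=a+bk.
\label{taylor}
\end{equation}

\begin{lemma}
\label{lem:asym}
The expansion \eqref{asym} holds with $\sigma_j=\sum_{k\ge0}g_j(k)A_kz^k$.
\end{lemma}

\begin{proof}
There are constants $\eta,c>0$ such that $t_k(e^h)/A_kz^k$ is holomorphic and $O((k+1)^c)$ on the disc $|h|\le2\eta(k+1)^{-2}$. Indeed, $T_k(e^h)/A_kz^k$ is a product of $O(k)$ factors of the form $1+O(k|h|)$, while $P$ has a pole of fixed order at $q=1$ and can be estimated on the boundary circle.

By Cauchy's estimate, the terms with $j\ge L$ in \eqref{taylor} add up to $O\bigl(|A_kz^k|(k+1)^{2L+c}|h|^L\bigr)$ when $(k+1)^2|h|\le\eta$. This bound is summable over $k$. For the remaining $k$, the sums of $t_k(e^h)$ and of each $g_j(k)A_kz^k$ are $O(|h|^L)$, by condition (ii) and $|z|<1$.
\end{proof}

\begin{lemma}
\label{lem:ind}
If $z$ is algebraic and $0<|z|<1$, then the numbers $\sum_kk^iA_kz^k$, where $i=0,1,2$, are linearly independent over $\Qb$.
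\end{lemma}

\begin{proof}
Clausen's formula and a quadratic transformation give $\sum_kA_kz^k=\phi(z)^2$, where
\begin{equation}
\phi(z)={}_2F_1\bigl(\tfrac s2,\tfrac{1-s}2;1;z\bigr)={}_2F_1(s,1-s;1;x),
\qquad z=4x(1-x).
\label{clausen}
\end{equation}
It is classical \cite{BB87,CC88} that $2\pi i\phi$ is a period of a holomorphic differential on a family of elliptic curves over $\Qb(x)$, smooth for $x\ne0,1$. With $\theta=z\,d/dz$, the number $2\pi i\,\theta\phi$ is the period over the same cycle of a differential of the second kind. The two differentials are independent modulo exact ones, because the Wronskian of the hypergeometric equation does not vanish at $z\ne0,1$.

By Schneider's theorem \cite{Sc37}, a non-zero period of an elliptic curve over $\Qb$ and the corresponding quasi-period are linearly independent over $\Qb$. Hence $\phi(z)\ne0$ and $\beta=(\theta\phi/\phi)(z)$ is transcendental. After division by $\phi(z)^2$, the three numbers become $1$, $2\beta$ and $2\beta^2+2\theta^2\phi/\phi$. By the differential equation these are polynomials in $\beta$ over $\Qb$ of degrees $0$, $1$ and $2$.
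\end{proof}

In particular, $\sigma_0\ne0$.

\begin{lemma}
\label{lem:prod}
For a $q$-analogue, all the quotients $\sigma_j/\sigma_0$ are algebraic.
\end{lemma}

\begin{proof}
For $c\notin[1,\infty)$ and $q=e^h$, the Euler--Maclaurin formula gives
$$
\log(cq^u;q^m)_\infty\sim\sum_{j=0}^\infty B_j\Bigl(\frac um\Bigr)\operatorname{Li}_{2-j}(c)\,\frac{(mh)^{j-1}}{j!}.
$$
For $c=1$ the same holds with $\zeta(2-j)$ in place of $\operatorname{Li}_{2-j}(c)$, except that the term $j=1$ becomes a constant plus a real multiple of $\log|h|$; see \cite{Mc99}. The coefficients with $j\ge2$ are algebraic. So the sum of a $q$-analogue is asymptotic to $C|h|^\mu e^{\lambda/h}$ times a series in $1+h\Qb[[h]]$, with $\mu$ real. Since it tends to $\sigma_0\ne0$, we have $\lambda=\mu=0$.
\end{proof}

Now introduce the operator
$$
\nabla_wY(k)=wD(k)Y(k+1)-k^3Y(k).
$$
It describes the telescoping sums:
\begin{equation}
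\sum_{k=0}^{N-1}\nabla_wY(k)\,A_kw^k=N^3Y(N)A_Nw^N.
\label{tel}
\end{equation}
The polynomial $\nabla_wk^i$ has leading term $(w-1)k^{i+3}$. Hence for $w\ne1$ every polynomial is congruent modulo the image of $\nabla_w$ to a unique polynomial of degree at most~$2$.

Suppose that $\sigma_j/\sigma_0$ is algebraic, and reduce $g_j-(\sigma_j/\sigma_0)g_0$ in this way with $w=z$. By \eqref{tel} and Lemma~\ref{lem:ind}, the remainder is zero. The hypothesis of Theorem~\ref{th:cyc} therefore implies
\begin{equation}
g_j\in\Qb\cdot(a+bk)+\nabla_z\Qb[k]\quad\text{for all}\;j\ge0.
\label{T}
\end{equation}
This statement is purely algebraic, so we may study it $p$-adically.

\section{Block sums at $q=1$}
\label{s3}

Let $p\ge5$ be a prime and $\cO$ the valuation ring of $\Cp$, with $|p|=1/p$. Let $B$ be either $\Cp$ or the algebra of analytic functions on a closed disc, with the supremum norm, and let $B^\circ$ be its unit ball. We write $B\langle\ell\rangle$ for the power series in $\ell$ whose coefficients tend to $0$, normed by the largest coefficient. Such a series is determined by its values at $\ell=0,1,2,\dots$\,. Put
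$$
J=\Bigl\{\sum_{j\ge0}b_j\ell^j\in B\langle\ell\rangle:\|b_j\|\le p^{-\max(j,1)}\Bigr\}.
$$
This is a $B^\circ$-module closed under multiplication, and $1+J$ is a group.

\begin{lemma}
\label{lem:E}
For each $\rho\in1+J$ there is $E\in1+pB^\circ\langle\ell\rangle$ such that $E(\ell)=\prod_{i=0}^{\ell-1}\rho(i)$ for all integers $\ell\ge0$.
\end{lemma}

\begin{proof}
Write $\log\rho=\sum_j\lambda_j\ell^j$. The logarithmic series shows that $\|\lambda_j\|\le1/p$ for all $j$, and that $\|\lambda_j\|\le jp^{-j}$ for $j\ge1$. By the von Staudt--Clausen theorem, the polynomial $\sum_{i=0}^{\ell-1}i^j$ has norm at most $1$ for $j\le p-2$, and at most $p(j+1)$ in general. For $j\ge p-1$ we have $j(j+1)p^{1-j}\le1/p$. Hence $\sum_j\lambda_j\sum_{i=0}^{\ell-1}i^j$ converges in $pB^\circ\langle\ell\rangle$, and we take $E$ to be its exponential.
\end{proof}

Call $w\in\Cp$ \emph{admissible} if $|w|=|1-w|=1$. Then $\nabla_wk^i$ has integral coefficients and a unit leading coefficient. Reduction modulo $\nabla_w$ therefore extends to $B\langle k\rangle$ and does not increase norms. The space
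$$
H_w=\Cp\langle k\rangle/\nabla_w\Cp\langle k\rangle
$$
has the basis $1,k,k^2$. The \emph{degree} of a class is the degree of its representative in this basis.

For $\alpha\in\Zp$, let $\alpha'=(\alpha+i)/p$, where $0\le i<p$ is chosen so that $\alpha'\in\Zp$. This map fixes $1$ and permutes $\frac12,s,1-s$. Below, $\prod_\alpha$ is the product over these last three numbers, and
$$
A_k(\varepsilon)=\prod_\alpha\frac{(\alpha+\varepsilon)_k}{(1+\varepsilon)_k}.
$$

\begin{lemma}
\label{lem:F}
Let $n\ge0$, and let $w,w'$ be admissible with $w'\equiv w^{p^n}\pmod p$. For every $g\in\Cp\langle k\rangle$ there is a unique $Fg\in\Cp\langle\ell\rangle$ such that
\begin{equation}
\sum_{k=p^n\ell}^{p^n(\ell+1)-1}g(k)A_kw^k=Fg(\ell)\,A_\ell w'^{\,\ell}
\quad\text{for}\;\ell=0,1,2,\dots\,.
\label{block}
\end{equation}
The map $F=F^n_{w,w'}$ induces a linear map $H_w\to H_{w'}$, and
$$
F^{n'}_{w',w''}\circ F^n_{w,w'}=F^{n+n'}_{w,w''}.
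$$
\end{lemma}

\begin{proof}
Uniqueness and the composition rule follow from \eqref{block}. It is therefore enough to treat two cases. If $n=0$, then $Fg(\ell)=(w/w')^\ell g(\ell)$.

If $n=1$ and $w'=w^p$, consider
$$
\rho(\ell)=A_p(p\ell)\,\frac{(\ell+1)^3}{D(\ell)}
=\prod_\alpha\frac{(p\ell+\alpha)_p}{p(\ell+\alpha')\,(p\ell+1)_{p-1}}.
$$
Both $(p\ell+\alpha)_p/\bigl(p(\ell+\alpha')\bigr)$ and $(p\ell+1)_{p-1}$ lie in $(p-1)!\,(1+J)$, so $\rho\in1+J$. Lemma~\ref{lem:E} gives a series $E$ with $E(\ell)=A_{p\ell}/A_\ell$, and then
\begin{equation}
Fg(\ell)=E(\ell)\sum_{i=0}^{p-1}g(p\ell+i)A_i(p\ell)w^i.
\label{F1}
\end{equation}

In both cases $A_{p^n\ell}w^{p^n\ell}=e(\ell)A_\ell w'^{\,\ell}$ with $e\in\Cp\langle\ell\rangle$. By \eqref{tel}, $F\nabla_wY=\nabla_{w'}\widetilde Y$, where $\widetilde Y(\ell)=p^{3n}e(\ell)Y(p^n\ell)$.
\end{proof}

The symmetry $\alpha\mapsto1-\alpha$ gives $\rho(-1-\ell)=\rho(\ell)$. So $E(\ell)E(-\ell)$ is invariant under $\ell\mapsto\ell+1$, whence
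\begin{equation}
E(\ell)E(-\ell)=1.
\label{refl}
\end{equation}

\begin{lemma}
\label{lem:form}
For all sufficiently large $p$, the spaces $H_w$ carry non-degenerate bilinear forms with the following properties.
\begin{enumerate}
\item[(a)] $|\langle f,g\rangle_w|\le\|f\|\,\|g\|$.
\item[(b)] $\langle k^i,k^j\rangle_w$ equals $0$ if $i+j<2$, and $(-1)^j/(1-w)$ if $i+j=2$.
\item[(c)] $\langle Ff,Fg\rangle_{w'}=p^{2n}\langle f,g\rangle_w$ for $F=F^n_{w,w'}$.
\end{enumerate}
In particular, the maps $F\colon H_w\to H_{w'}$ are invertible.
\end{lemma}

\begin{proof}
Let $w$ be an indeterminate at first. Put
$$
S_g(\varepsilon,w)=\sum_{k=0}^\infty g(k+\varepsilon)A_k(\varepsilon)w^k
$$
and
\begin{equation}
\langle f,g\rangle_w=\text{the coefficient of $\varepsilon^2$ in}\;S_f(\varepsilon,w)\,S_g(-\varepsilon,w).
\label{form}
\end{equation}
Telescoping gives $S_{\nabla_wY}=-\varepsilon^3Y(\varepsilon)$. Hence \eqref{form} vanishes when either argument is in the image of $\nabla_w$.

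For $x=k+\varepsilon$ and $0\le k\le N$, the symmetry $\alpha\mapsto1-\alpha$ gives
$$
A_k(\varepsilon)A_{N-k}(-\varepsilon)=\varepsilon^3\prod_\alpha\frac{(x+\alpha-N)_N}{(x-N)_{N+1}}.
$$
So for polynomials $f,g$, the coefficient of $w^N$ in \eqref{form} is the sum of the residues of
$$
f(x)\,g(N-x)\prod_\alpha\frac{(x+\alpha-N)_N}{(x-N)_{N+1}},
$$
which is the coefficient of $1/x$ in its expansion at infinity. The product expands as $x^{-3}+\dotsb$, with coefficients in $\mathbb Q[N]$. This proves (b) and shows that the Gram matrix of $1,k,k^2$ has entries in $\mathbb Q[1/(1-w)]$. We take $p$ so large that they are $p$-integral, and use this matrix to define the form on $H_w$ for admissible $w$. Then (a) holds, and (b) implies non-degeneracy.

For (c), let $\mathcal W$ be the $p$-adic completion of $\cO[w,1/(1-w)]$. It embeds into $\cO[[w]]$, as one sees modulo $p$, and its elements can be evaluated at admissible points. Both $1-w$ and $1-w^p$ are units in $\mathcal W$. So reduction modulo $\nabla_w$ or $\nabla_{w^p}$ can be carried out over $\mathcal W$, and it commutes with evaluation. It is thus enough to check (c) for the power series \eqref{form}, with $f,g\in\{1,k,k^2\}$, in the two cases of Lemma~\ref{lem:F}.

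For $n=0$ and $u\equiv1\pmod p$, the claim follows from $S_{u^kg}(\varepsilon,w)=u^\varepsilon S_g(\varepsilon,uw)$. For $n=1$, the equation $E(\ell+1)=\rho(\ell)E(\ell)$ yields
$$
E(\ell+\varepsilon)A_\ell(\varepsilon)A_i(p\ell+p\varepsilon)=E(\varepsilon)A_{p\ell+i}(p\varepsilon).
$$
By \eqref{F1} we get $S_{Fg}(\varepsilon,w^p)=E(\varepsilon)S_g(p\varepsilon,w)$, and \eqref{refl} completes the proof.
\end{proof}

\section{From $q=1$ to other roots of unity}
\label{s4}

From now on we assume \eqref{T}. Multiply $t_k(q)$ by a non-zero polynomial in $q$, so that $P\in\Qb[q,x]$. This preserves \eqref{T}. The expansion \eqref{taylor} now begins with $v(k)h^\nu$, where $\nu\ge0$ and $v$ is a non-zero multiple of $a+bk$.

Fix a prime $p\ge5$ and an embedding $\Qb\subset\Cp$. We take $p$ so large that
\begin{itemize}
\item Lemma~\ref{lem:form} holds and $P$ has coefficients in $\cO$;
\item $p$ is unramified in the field generated by $y$ and the $c_j$;
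\item $y$, $c_j$, $m_j$, $1-z$ and the non-zero numbers $1-c_j$ are units in $\cO$.
\end{itemize}
For $n\ge1$ put
\begin{equation}
z_n=y^{p^n}\prod_{c_j=1}m_j^{e_j}\prod_{c_j\ne1}\bigl(1-c_j^{p^n}\bigr)^{e_j}.
\label{zn}
\end{equation}
By \eqref{z} we have $z_n\equiv z^{p^n}\pmod p$, so the map $F_n=F^n_{z,z_n}$ is defined.

Let $B_n$ be the algebra of analytic functions on the disc
$$
|q-1|\le p^{-1/(p^{n-1}(p-1))}.
$$
The disc contains all $p^n$-th roots of unity, and the norm of $B_n$ is multiplicative. Factoring into linear terms, we find for the cyclotomic polynomials and for $Q=q^{p^n}$ that
\begin{equation}
\|\Phi_{p^i}(q)\|=p^{-p^{i-n}}\quad(1\le i\le n),
\qquad\|Q-1\|=p^{-p/(p-1)}.
\label{norms}
\end{equation}
Powers $q^\lambda$ with $\lambda\in\Zp$ are defined by the binomial series.

\begin{lemma}
\label{lem:G}
There is $G_n\in B_n^\circ\langle\ell\rangle$ such that
\begin{equation}
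\sum_{k=p^n\ell}^{p^n(\ell+1)-1}t_k(q)=G_n(q,\ell)\,A_\ell z_n^\ell
\quad\text{for}\;\ell=0,1,2,\dots\,.
\label{qblock}
\end{equation}
Moreover, let $\zeta$ be a primitive $p^n$-th root of unity. If the expansion of $G_n(\zeta e^h,\ell)$ in powers of $h$ begins with $g(\ell)h^j$, then $g$ is a polynomial of degree at most $j$.
\end{lemma}

\begin{proof}
We work with $B=B_n$. Let $\lambda\in\Zp$ and $m\in\mathbb Z$. By \eqref{norms}, both $(\log Q)^j/j!$ and $(\log Q)^j/(j+1)!$ have norm at most $p^{-j}$. Therefore
\begin{equation}
Q^{\lambda+m\ell}\in1+J,\qquad
1-Q^{\lambda+m\ell}\in(1-Q)(\lambda+m\ell)(1+J).
\label{e1}
\end{equation}
If $e$ is an integer not divisible by $p^n$, then $(1-Q)/(1-q^e)$ lies in $\Phi_{p^n}(q)\Zp[[q-1]]$ and so has norm at most $1/p$. Hence
\begin{equation}
1-q^eQ^{\lambda+m\ell}=(1-q^e)+q^e(1-Q^{\lambda+m\ell})\in(1-q^e)(1+J).
\label{e2}
\end{equation}
The elements of $1+J$ in \eqref{e1} and \eqref{e2} all become $1$ at $q=\zeta$.

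We have $T_{k+1}/T_k=R(q,q^k)$, where
$$
R(q,x)=yq^\delta x^\gamma\prod_j(1-c_jq^{u_j}x^{m_j})^{e_j}.
$$
Let us multiply each factor of $R(q,q^k)$ over $k=p^n\ell+i$, where $0\le i<p^n$. The monomial contributes an element of $y^{p^n}(1+J)$. For $c\ne1$, the congruence
$$
\prod_{i=0}^{p^n-1}(1-Xq^{u+mi})\equiv1-X^{p^n}\pmod{\Phi_{p^n}(q)}
$$
with $X=cQ^{m\ell}$ shows that $1-cq^{u+mk}$ contributes an element of $(1-c^{p^n})(1+J)$. For $c=1$, the exponents $u+mi$ run over all residues modulo $p^n$. By \eqref{e1} and \eqref{e2} the contribution lies in
$$
(q;q)_{p^n}\cdot m\bigl(\ell+(u/m)^{(n)}\bigr)(1+J),
$$
where $\alpha^{(n)}$ is the $n$-th iterate of $\alpha\mapsto\alpha'$. Combining the contributions by means of \eqref{bal}, we obtain
$$
\frac{T_{p^n(\ell+1)}(q)}{T_{p^n\ell}(q)}=z_n\,\frac{D(\ell)}{(\ell+1)^3}\,\rho_n(q,\ell),
\qquad\rho_n\in1+J,\quad\rho_n(\zeta,\ell)=1.
$$
By Lemma~\ref{lem:E},
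$$
T_{p^n\ell}(q)=E_n(q,\ell)A_\ell z_n^\ell,
\qquad E_n\in B_n^\circ\langle\ell\rangle,\quad E_n(\zeta,\ell)=1.
$$
So \eqref{qblock} holds with $G_n(q,\ell)=E_n(q,\ell)\,W(q,Q^\ell)$, where
$$
W(q,x)=\sum_{i=0}^{p^n-1}P(q,q^ix)\prod_{r=0}^{i-1}R(q,q^rx).
$$

Next we check that $W(q,Q^\ell)\in B_n^\circ\langle\ell\rangle$. For $p\nmid m$, the quotient $(1-q^ux^m)/(1-q^{u/m}x)$ is a unit in $\cO[[q-1,x-1]]$. By \eqref{bal}, the product $\prod_{r<i}R(q,q^rx)$ is therefore such a unit times
\begin{equation}
\prod_\alpha\frac{(q^\alpha x;q)_i}{(qx;q)_i}.
\label{part}
\end{equation}
Write $\alpha=e+p^n\lambda$ with $1\le e\le p^n$ and $\lambda\in\Zp$, and put $x=Q^\ell$. By \eqref{e1} and \eqref{e2}, each quotient in \eqref{part} is an element of $B_n^\circ\langle\ell\rangle$ times $(q^e;q)_i/(q;q)_i$. The latter is a $q$-binomial coefficient, so it lies in $\mathbb Z[q]$.

Finally, the denominators in \eqref{part} do not vanish at $(q,x)=(\zeta,1)$, because $i<p^n$. For $q=\zeta e^h$ we have $Q^\ell=e^{p^nh\ell}$, so $W(q,Q^\ell)$ is a power series in $h$ and $h\ell$. Together with $E_n(\zeta,\ell)=1$, this gives the last assertion.
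\end{proof}

The hypothesis \eqref{T} concerns only $q=1$. We can now make it produce cyclotomic factors. Let $d_n\in\{0,1,2\}$ be the degree of the non-zero class $F_nv\in H_{z_n}$.

\begin{lemma}
\label{lem:div}
The sums \eqref{qblock} vanish to order at least $d_n$ at every primitive $p^n$-th root of unity.
\end{lemma}

\begin{proof}
Comparing \eqref{taylor}, \eqref{block} and \eqref{qblock}, we see that
\begin{equation}
G_n(e^h,\ell)=\sum_{j\ge\nu}F_ng_j(\ell)\,h^j.
\label{Gat1}
\end{equation}
Let $\eta$ be a linear form on $H_{z_n}$ which vanishes on $F_nv$. By \eqref{T} and \eqref{Gat1}, the function $\eta(G_n)\in B_n$ has zero Taylor series at $q=1$. Hence it vanishes on the whole disc. It follows that every Taylor coefficient of $G_n$, at every point of the disc, has its class in $\Cp F_nv$.

Suppose that $G_n(\zeta e^h,\ell)$ begins with $g(\ell)h^j$, where $g\ne0$ and $j<d_n$. By Lemma~\ref{lem:G}, $g$ represents a non-zero class of degree less than $d_n$. Such a class is not a multiple of $F_nv$, a contradiction.
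\end{proof}

\begin{lemma}
\label{lem:deg}
We have $d_n=1$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Since $b\ne0$, Lemma~\ref{lem:form} gives
$$
\langle F_nv,F_nv\rangle_{z_n}=p^{2n}\langle v,v\rangle_z\ne0.
$$
By part (b) of that lemma $d_n\ge1$. By part (a), $\|F_nv\|\ge Cp^{-n}$ with $C>0$ independent of $n$.

For $1\le i\le n$, a block of length $p^n$ is a union of blocks of length $p^i$. Lemma~\ref{lem:div} and \eqref{Gat1} therefore give
$$
G_n=(q-1)^\nu\prod_{i=1}^n\Phi_{p^i}(q)^{d_i}\cdot\widetilde G_n,
\qquad\widetilde G_n\in B_n\langle\ell\rangle.
$$
We have $\|G_n\|\le1$, $\|q-1\|\ge1/p$ and $\sum_{i\le n}d_ip^{i-n}\le3$. So \eqref{norms} yields $\|\widetilde G_n\|\le p^{\nu+3}$. Now compare the coefficients of $(q-1)^\nu$ and use $\Phi_{p^i}(1)=p$:
$$
Cp^{-n}\le\|F_nv\|\le p^{\nu+3-(d_1+\dots+d_n)}.
$$
Thus the sums $\sum_{i\le n}(d_i-1)$ of non-negative integers are bounded.
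\end{proof}

\section{Proofs of the theorems}
\label{s5}

\begin{proof}[Proof of Theorem~\textup{\ref{th:cyc}}]
In view of Section~\ref{s2}, it remains to deduce from \eqref{T} that $z$ is cyclotomic.

Because $p$ is unramified, we can write $y=\xi e^{\lambda}$ and $c_j=\xi_je^{\lambda_j}$, where $\xi,\xi_j$ are roots of unity of order prime to $p$ and $\lambda,\lambda_j\in p\cO$. Here $\xi_j\ne1$ if $c_j\ne1$. Choose $\kappa=p^f$ with $f\ge1$ such that $\xi^\kappa=\xi$ and $\xi_j^\kappa=\xi_j$ for all $j$. Put
$$
Z(t)=\xi e^{\lambda t}\prod_{c_j=1}m_j^{e_j}\prod_{c_j\ne1}(1-\xi_je^{\lambda_jt})^{e_j}.
$$
Then $Z(t)\in z+p\cO\langle t\rangle$, and by \eqref{z} and \eqref{zn},
$$
Z(1)=z,\qquad Z(\kappa^N)=z_{fN}\quad\text{for}\;N\ge1.
$$
The number $z_*=Z(0)$ is cyclotomic. So it is enough to show that $Z$ is constant.

We move all our classes to the single space $H=H_{z_*}$. Put
$$
\Theta=F^f_{z_*,z_*},\qquad v_*=F^0_{z,z_*}v,
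$$
and let $\psi(t)=\sum_{j\ge0}\psi_jt^j$ be the class of $(Z(t)/z_*)^k=F^0_{Z(t),z_*}1$. The vectors $\psi_j\in H$ are bounded. By Lemmas~\ref{lem:deg} and \ref{lem:form}(b), we have $\langle F_nv,1\rangle_{z_n}=0$ for all large $n$. Take $n=fN$ and apply $F^0_{z_n,z_*}$ to both arguments. The composition rule and Lemma~\ref{lem:form}(c) give
\begin{equation}
\langle\Theta^Nv_*,\psi(\kappa^N)\rangle_{z_*}=0
\quad\text{for all large}\;N.
\label{seq}
\end{equation}

We now turn \eqref{seq} into an identity in $t$. Since $\Theta$ is invertible, we can write
$$
\Theta^Nv_*=\sum_{\mu\in\Cp^\times}\sum_{i=0}^2N^i\mu^Nv_{\mu,i},
$$
where finitely many of the vectors $v_{\mu,i}\in H$, and at least one, are non-zero. Then \eqref{seq} reads
$$
\sum_\mu\pi_\mu(N)\mu^N=0,
\quad\text{where}\quad
\pi_\mu(N)=\sum_{i=0}^2N^i\sum_{j\ge0}\langle v_{\mu\kappa^{-j},i},\psi_j\rangle_{z_*}.
$$
The polynomials $\pi_\mu$ have uniformly bounded coefficients. For each $\epsilon>0$, only finitely many $\mu$ with $|\mu|>\epsilon$ have $\pi_\mu\ne0$.

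We claim that all $\pi_\mu$ vanish. Otherwise, let $M$ be the largest value of $|\mu|$ with $\pi_\mu\ne0$. The finite sum $\sum_{|\mu|=M}\pi_\mu(N)\mu^N$ then has absolute value $o(M^N)$. A suitable polynomial in the shift $N\mapsto N+1$ transforms this sum into $c\mu^N$ with $c\ne0$ and $|\mu|=M$. This is a contradiction.

Choose $\mu,i$ with $v_{\mu,i}\ne0$, and put $v_e=v_{\mu\kappa^e,i}$ for $e\in\mathbb Z$. The vanishing of all the polynomials $\pi_{\mu\kappa^e}$ gives $\sum_et^e\langle v_e,\psi(t)\rangle_{z_*}=0$. In other words, we have the finite relation
\begin{equation}
\sum_et^e\,U_e(Z(t))=0,
\quad\text{where}\quad
U_e(w)=\langle v_e,(w/z_*)^k\rangle_{z_*}\in\Cp[[w-z_*]].
\label{rel}
\end{equation}
Put $\theta=w\,d/dw$. Since $\nabla_{z_*}(w/z_*)^k=(wD(k)-k^3)(w/z_*)^k$, each $U_e$ satisfies the hypergeometric equation
\begin{equation}
\theta^3U=wD(\theta)U.
\label{ode}
\end{equation}
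Moreover $U_0\ne0$, because $(\theta^jU_0)(z_*)=\langle v_0,k^j\rangle_{z_*}$ and the form is non-degenerate.

Relation \eqref{rel} is an identity of formal series, so we may transfer it to $\mathbb C$ by a field isomorphism $\Cp\cong\mathbb C$. There $Z$ is a rational function of exponentials, hence meromorphic on the whole plane. The series $U_e$ converge near the regular point $z_*\ne0,1$ of \eqref{ode}.

By Clausen's theorem, \eqref{ode} is the symmetric square of the equation satisfied by the function \eqref{clausen}. A suitable quotient $\tau(w)$ of two solutions of the latter equation is a local inverse of $X_s$. Dividing \eqref{rel} by the square of a solution, we obtain a non-trivial polynomial relation between $t$ and $\tau(Z(t))$.

Suppose that $Z$ is not constant. Then $t$ is locally an algebraic function $t(\tau)$ of $\tau$, and
$$
X_s(\tau)=Z(t(\tau))
$$
on an open subset of the upper half-plane. Continue this identity along a path to the real axis which avoids the finitely many singularities of $t(\tau)$. It extends $X_s$ meromorphically across the real axis. This is impossible, since that axis is a natural boundary for a non-constant modular function. Hence $Z$ is constant and $z=z_*$.
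\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:finite}}]
Suppose that \eqref{gen} has a $q$-analogue. Let $\Delta<0$ be the discriminant of $\tau$, and let $\mathrm{Cl}$ be the class group of the corresponding order. By Theorem~\ref{th:cyc}, $z$ lies in the maximal abelian extension $\mathbb Q^{\mathrm{ab}}$ of $\mathbb Q$. The modular invariant $j(\tau)$ has degree at most $2$ over $\mathbb Q(z)$, and hence over $\mathbb Q^{\mathrm{ab}}$.

The ring class field $\mathbb Q(\tau,j(\tau))$ is Galois over $\mathbb Q$ with group $\mathrm{Cl}\rtimes\mathbb Z/2\mathbb Z$, where the involution acts by inversion \cite[\S\S9, 11]{Cox}. The commutator subgroup is the group of squares $\mathrm{Cl}^2$. Therefore
$$
|\mathrm{Cl}^2|=[\mathbb Q^{\mathrm{ab}}(j(\tau)):\mathbb Q^{\mathrm{ab}}]\le2.
$$
By genus theory, $|\mathrm{Cl}/\mathrm{Cl}^2|=O(|\Delta|^\epsilon)$ for every $\epsilon>0$. By Siegel's theorem \cite{Si35} and the class number formula for orders, $|\mathrm{Cl}|\gg|\Delta|^{1/2-\epsilon}$. This leaves finitely many $\Delta$, hence finitely many values of $j(\tau)$ and of $z$. For given $s$ and $z$, Lemma~\ref{lem:ind} allows at most one pair $(a,b)$ in \eqref{gen}.
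\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:bor}}]
The quotient of $1-\xi$ by any of its conjugates is a unit. So a cyclotomic number generates the same fractional ideal as each of its conjugates. On the other hand,
$$
236674^2-61\cdot30303^2=1927=41\cdot47.
$$
Thus $41$ splits in $\mathbb Q(\sqrt{61})$, and exactly one of the two primes above it occurs in $z$. So $z$ is not cyclotomic.

For $s=\frac16$ we have $z=1728/j(\tau)$. If the class number is three, then $|\mathrm{Cl}^2|=3$, and the previous proof shows that $z\notin\mathbb Q^{\mathrm{ab}}$. In both cases Theorem~\ref{th:cyc} applies.
\end{proof}

\section{Concluding remarks and open problems}
\label{s6}

Theorem~\ref{th:cyc} reduces the search for $q$-analogues of the series \eqref{gen} to finitely many candidates. The main remaining problem is to decide which of the rational ones have an analogue. Au \cite{Au24} singles out $z=\frac1{81}$, $-\frac1{324}$ and $\frac1{99^4}$, all with $s=\frac14$, as lying beyond his method. For a summand with $y,c_j\in\{\pm1\}$ all the arguments $z_n$ equal $z$, so an obstruction in these cases would need a different source.

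Condition (i) requires that $T_k(q)$ itself tends to $A_kz^k$, while $P$ is polynomial in $x$. This is what makes the $g_j$ in \eqref{taylor} polynomials. If poles were allowed in the higher coefficients $g_j$, one would need a version of Lemma~\ref{lem:ind} which includes sums like $\sum_kA_kz^k/(k+\alpha)$. We do not know such a result. Our argument also says nothing about multiple $q$-hypergeometric sums.

Finally, one can ask whether Theorem~\ref{th:cyc} holds for the series for $1/\pi^2$ and higher powers, several of which have $q$-analogues \cite{Au24,Ca25}. The two steps that need replacing are the use of Schneider's theorem in Section~\ref{s2} and the use of the modular parametrization in Section~\ref{s5}.

\end{document}
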